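\documentclass[nofootinbib,preprint,aps,amsmath,tightenlines]{revtex4}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Planck Brane Running beyond Leading Logarithms in Warped Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the analysis of Goldberger and Rothstein, hep-th/0208060, in which the evolution of gauge couplings in a slice of $\mbox{AdS}_5$ was obtained from the Planck brane correlator at leading logarithmic accuracy. We first show that the one-loop differential running due to charged scalars obeys a two-sided bound, valid for every warp factor and every momentum. It follows that in any warped background satisfying the null energy condition, the running below the curvature scale is that of 4D scalar QED, up to explicit power corrections that do not depend on the IR geometry. For a wider class of backgrounds and symmetry breaking on the Planck brane, we find that the coefficient of the logarithm lies between one half and one times its 4D value, and that any scale dependence inside this range can occur. Finally, we compute the AdS correlator in closed form, including its finite terms, for any bulk mass. This determines the one-loop threshold correction at the TeV brane.
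\end{abstract}
\maketitle

\section{Introduction}

The approximate meeting of the Standard Model gauge couplings at a high scale relies on their logarithmic evolution over many decades of energy. This prediction can survive in the Randall-Sundrum (RS) model~\cite{RS}, even though Kaluza-Klein (KK) excitations of the gauge fields appear at the TeV scale~\cite{pomarol}. Here we ask how accurately it survives, and how much of it depends on the geometry being anti-deSitter (AdS). We consider Euclidean metrics
\be
\label{metric}
ds^2=a(z)^2\left(dx^\mu dx^\mu+dz^2\right),\qquad 0\le z\le L,\qquad a(0)=1,
\ee
with a Planck brane at $z=0$ and a TeV brane at $z=L$. In terms of $\zeta=z+1/k$, the RS model has $a=1/(k\zeta)$, with the TeV brane at $\zeta=1/T$.

The one-loop coupling of the gauge field zero mode is known exactly~\cite{GR1,GR2,ADS,CCT,CK,CKS}, but it is a useful observable only below the KK scale. Goldberger and Rothstein~\cite{GR1,GR2} showed that the evolution at higher momenta $q$ can be followed using the gauge correlator with both points on the Planck brane. For a scalar of bulk mass $m\ll k$, and for $T\ll q\ll k$, they argued that a single KK mode dominates the loop, so that the leading logarithm is the same as in four dimensions. The method was extended to fermion and gauge loops in~\cite{GR3}, and has recently been applied to gauge-Higgs unification in~\cite{ABGW}. (For the deconstructed theory see~\cite{FK,RSW}, and for scalar loops in AdS without branes see~\cite{HS,ACM}.)

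These calculations of the Planck correlator keep the part of the loop closest to the brane and discard constant terms. They therefore give neither a bound on the error nor the finite matching to the zero mode. They are also specific to AdS. It was suggested in~\cite{GR2} that any space which resembles AdS near the Planck brane behaves in the same way, and the range of possible behaviors in general backgrounds was left as an open problem.

In this paper we address these points for scalar loops, in the toy model of~\cite{GR2}. In Section~\ref{sec:loop} we write the differential running as an integral over a positive measure and bound it from both sides, Eq.~(\ref{bound}). In Section~\ref{sec:general} we apply the bound to general backgrounds. We find that the suggestion of~\cite{GR2} is correct, with the error given in Eq.~(\ref{nec}), when the null energy condition holds, and that it can fail otherwise. We then classify the running produced by symmetry breaking on the Planck brane. In Section~\ref{sec:ads} we give the AdS correlator with its finite terms, Eq.~(\ref{ads}), and match it to the zero mode. The longer derivations are in the appendices.

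\section{Differential Running at One Loop}
\label{sec:loop}

The model is a $U(1)_1\times U(1)_2$ gauge theory with a scalar $\Phi_i$ of unit charge under each factor,
\be
S=\sum_{i=1,2}\left\{\int d^5X\sqrt G\left[{F_i^2\over4g_5^2}+|D\Phi_i|^2+m_i^2|\Phi_i|^2\right]+r_i\int d^4x\,|\Phi_i(x,0)|^2\right\}.
\ee
A $Z_2$ exchange symmetry stands in for the unified group. It is broken by bulk masses $m_1\ge m_2\ge0$ or by brane masses $r_1\ge r_2\ge0$. The gauge fields obey Neumann conditions, while $\partial_z\Phi_i=r_i\Phi_i$ at $z=0$ and $\partial_z\Phi_i=0$ at $z=L$. Thus $r=0$ is the $(+,+)$ case and $r\to\infty$ is the $(-,+)$ case. The brane gauge kinetic terms $\lambda_k,\lambda_T$ are $Z_2$ symmetric and are counted as being of one-loop order.

After the rescaling $\phi=a^{3/2}\Phi$, the squared KK masses are the eigenvalues of a Schr\"odinger operator $H_i\ge0$ on the interval. The two operators differ by the non-negative potential
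\be
W=H_1-H_2=(m_1^2-m_2^2)\,a^2+(r_1-r_2)\,\delta(z).
\ee
We write $G_s=(H+s)^{-1}$, and measure the splitting of the couplings by
\be
\Delta(q)=48\pi^2\left[{1\over g_2^2(q)}-{1\over g_1^2(q)}\right].
\ee

\subsection{Zero Mode Observables}

It is useful to begin with the known result for the zero mode. Define
\be
w(s)={6\over q^2}\int_0^1dx\,\min(s,x\bar xq^2)=
\begin{cases}1-(1-4s/q^2)^{3/2},& s<q^2/4,\\ 1,& s\ge q^2/4,\end{cases}
\ee
where $\bar x=1-x$, together with the normalized average
\be
\langle X\rangle=\int X(s)\,dw(s)=3\int_0^1dx\,(1-2x)^2X(x\bar xq^2).
\ee
We will need $\langle\ln(q^2/s)\rangle=8/3$ and $\langle s^{-1/2}\rangle=3\pi/(2q)$. Summing the 4D vacuum polarization over KK modes gives the splitting of the zero mode couplings~\cite{GR2,CKS},
\be
\label{zero}
\Delta_0(q)=\left\langle\ln\det{H_1+s\over H_2+s}\right\rangle=\int dz\,\rho(z),\qquad
\rho(z)=\int_0^\infty ds\,w(s)\left[G_{2,s}-G_{1,s}\right](z,z).
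\ee
Since $W\ge0$, the density $\rho$ is non-negative. Above the KK scale we use $\Delta_0$ only as an auxiliary quantity.

\subsection{The Planck Brane Correlator}

The running coupling is defined by writing the transverse part of the Planck brane correlator as $g^2(q)/q^2$. Each external leg is proportional to the profile $f(z)$ that solves
\be
(af')'=q^2af,\qquad f(0)=1,\qquad f'(L)=0.
\ee
To one-loop order,
\be
{1\over g^2(q)}=-{f'(0)\over g_5^2q^2}+\lambda_k+\lambda_Tf(L)^2+{\Pi[f]\over q^2},
\ee
where, for a unit polarization vector $\epsilon$ orthogonal to $q$, the seagull and bubble graphs give
\be
\label{Pi}
\Pi[f]=\int{d^4p\over(2\pi)^4}\left[2\,\Tr f^2G_{p^2}-4(p\cdot\epsilon)^2\,\Tr fG_{p^2}fG_{(p+q)^2}\right].
\ee
Introducing proper times $xt$ and $\bar xt$ for the two propagators and integrating over $p$, we obtain the gauge invariant form
\be
\label{Pit}
\Pi[f]={1\over8\pi^2}\int{dt\over t^2}\int_0^1dx\left[\Tr f^2e^{-tH}-e^{-tx\bar xq^2}\,\Tr fe^{-xtH}fe^{-\bar xtH}\right].
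\ee

By the Feynman-Kac formula, each trace is a sum over closed Brownian paths $z(\cdot)$ of duration $t$, with positive weights. The weight of a path for $H_1$ is its weight for $H_2$ times $e^{-\int W}$. The difference of the two theories is therefore described by a positive measure $d\mu_t$, namely the measure of $H_2$ multiplied by $1-e^{-\int W}$. (Positivity of this kind also underlies the diamagnetic inequality~\cite{BFS}.) Let $f_0=f(z(0))$ and $f_x=f(z(xt))$. Because the two points enter symmetrically, we may replace $f_0f_x$ by $f_0^2-\frac12(f_0-f_x)^2$. Using $(1-e^{-t\sigma})/t^2=\int_0^\infty ds\,e^{-st}\min(s,\sigma)$, we find the exact decomposition
\be
\label{split}
\Delta=\int dz\,f^2\rho+{\cal S},\qquad
{\cal S}={3\over q^2}\int_0^\infty{dt\over t^2}\int_0^1dx\,e^{-tx\bar xq^2}\int d\mu_t\,(f_0-f_x)^2 .
\ee

The first term is the zero mode density, cut off by the external legs. The second is non-negative. It contains the transitions between different KK levels, which are what makes the Planck correlator hard to compute. We show in Appendix~\ref{app:bound} that it is controlled by the same density $\rho$, so that
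\be
\label{bound}
\boxed{\;\int dz\,f^2\rho\;\le\;\Delta(q)\;\le\;\int dz\left(f^2+{3\over2}{f'^2\over q^2}\right)\rho\;}
\ee
This holds for every warp factor and every $q$. The derivation uses only $H_2\ge0$ and $W\ge0$, so it also covers $z$-dependent masses and TeV brane masses. It shows in particular that $\Delta$ needs no regulator. If $a$ is non-increasing then $|f'|\le qf$ (Appendix~\ref{app:est}), and the two sides differ by at most a factor $5/2$.

\subsection{Flat Space Examples}

Two examples on the flat half line, where $f=e^{-qz}$, show that ${\cal S}$ cannot be neglected in general. First let $\Phi_2$ be massless and give $\Phi_1$ a bulk mass $m\gg q$. Then $\rho\simeq m$. The leading effect is a local shift of the coefficient of $F_{MN}F^{MN}$, so $\Delta\simeq m\int dz\,(f^2+f'^2/q^2)=m/q$. The constant $3/2$ in Eq.~(\ref{bound}) therefore cannot be lowered below $1$.

Next give $\Phi_1$ a brane mass $r\gg q$ instead. For $r^{-2}\ll t\ll q^{-2}$, $d\mu_t$ is the difference of the Neumann and Dirichlet measures. The method of images gives $\int d\mu_t=1/2$ and, with $x=\cos^2\varphi$,
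\be
\int_0^1dx\int d\mu_t\,[z(0)-z(xt)]^2={8t\over\pi}\int_0^{\pi/2}d\varphi\,\cos^3\varphi\sin\varphi\,(\varphi-\sin\varphi\cos\varphi)={t\over8}.
\ee
At leading logarithmic order, $\Delta_0\simeq\ln(r/q)$ while $\Delta\simeq\frac74\ln(r/q)$. The excess comes from the running of the brane operator $F_{\mu z}F_{\mu z}$, which the zero mode does not see. As we now show, warping suppresses this effect.

\section{Coupling Flows in General Warped Models}
\label{sec:general}

In this section $\Phi_2$ is a massless $(+,+)$ field, and we write $m=m_1$, $r=r_1$ and $\kappa=-a'/a$.

\subsection{Backgrounds Obeying the Null Energy Condition}

For the metric of Eq.~(\ref{metric}), the null energy condition (NEC) in the bulk is $(1/a)''\ge0$. Let $k=-a'(0)>0$ be the curvature scale at the Planck brane. Convexity gives $1/a\le1+z(1/a)'$ and $(1/a)'\ge k$, and hence
\be
\label{kap}
\kappa\ge1/\zeta .
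\ee
This is the only property of the background that we use. Define
\be
m_*^2={m^2V_5+r\over V_3},\qquad V_j=\int_0^Ldz\,a^j,
\ee
and let
\be
\Delta_{4D}(q)=3\int_0^1dx\,(1-2x)^2\ln\left[1+{m_*^2\over x(1-x)q^2}\right]
\ee
be the one-loop splitting in 4D scalar QED with scalar masses $m_*$ and $0$. We show in Appendix~\ref{app:est} that for all $q,m,m_*\le k$,
\be
\label{nec}
\boxed{\;\left|\Delta(q)-\Delta_{4D}(q)\right|\le\left({13q\over k}+{m^2\over k^2}\right)\left(\ln{k\over q}+4\right)\;}
\ee
The right side does not depend on $L$ or on the shape of the warp factor. The 4D result thus holds with its constant term and its full threshold behavior at $q\sim m_*$. It also holds as $q$ passes through the KK scale, where the approximations of~\cite{GR2} do not apply.

In the RS model with $r=0$ and $T\ll k$ we have $m_*=m/\sqrt2$. For $q\ll m$ we recover the leading logarithm of~\cite{GR2}, $1/g_1^2-1/g_2^2\simeq\ln(q/m)/24\pi^2$. With $k=10^{18}$ GeV, $m=10^{16}$ GeV and $q=1$ TeV, one has $\Delta_{4D}\simeq62$, and the error is below $0.004$. An error of order $(m^2/k^2)\ln(k/q)$ is really present, as Eq.~(\ref{ads}) will show.

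Some restriction on the IR geometry is necessary. Suppose that an AdS throat is joined at $z=z_1$ to a long flat region with $a=a_1$, which violates the NEC. For $q\ll ma_1$ we have $\rho\simeq ma_1$ in the flat region. Since $f\ge e^{-qz}$, the lower bound in Eq.~(\ref{bound}) gives $\Delta\gtrsim ma_1/(2q)$ when also $1/L\ll q\ll1/z_1$. This is a power law, although the space is exactly AdS near the Planck brane.

\subsection{Symmetry Breaking on the Planck Brane}

For $m=0$ we can treat much weaker warping. Assume only that
\be
\label{alpha}
\kappa\ge\alpha/\zeta
\ee
for some $k>0$ and $0<\alpha\le1$. Define
\be
V(q)=\int_0^Ldz\,a^3e^{-qz},\qquad \Delta_V(q)=\ln\left[1+{r\over q^2V(q)}\right].
\ee
We show in Appendix~\ref{app:est} that for all $q$ and $r$,
\be
\label{class}
\Delta_V-d_1\le\Delta\le\left[1+{3\over2}\left({2q\over\alpha k}\right)^\alpha\right]\left(\Delta_V+{8\over3}\right)+{3\over2}d_\alpha,
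\qquad d_\alpha={8\over3}+2\ln{2\over\alpha}+{2\over\alpha}.
\ee
The constant $d_\alpha$ diverges in the flat limit $\alpha\to0$, as it must by the second example above.

If $r$ and $1/V(k)$ are of order $k$, it follows that for all $q\le k$
\be
\label{slope}
\Delta(q)=2\int_q^k{dp\over p}\,b(p)+{\cal O}(1),\qquad b(p)={d\ln[p^2V(p)]\over d\ln p^2},
\ee
where the ${\cal O}(1)$ term is bounded independently of $q$ and $L$. A 4D scalar would have $b=1$. Now $V(p)$ is decreasing, while $pV(p)=\int_0^{pL}dy\,a(y/p)^3e^{-y}$ is increasing. Therefore
\be
\tfrac12\le b(p)\le1 .
\ee
Moreover, for $L\to\infty$ the difference $\Delta-\ln(k^2/q^2)$ stays bounded as $q\to0$ if and only if $V(0)<\infty$. Since $V(0)$ is proportional to the square of the 4D Planck mass, the running is four-dimensional precisely when gravity is localized.

The warp factor $a=(k\zeta)^{-\alpha}$ with $\alpha<1/3$ gives $b\simeq(1+3\alpha)/2$ for $1/L\ll p\ll k$. More generally, let $b(p)$ be any prescribed function with values in $[(1+3\alpha)/2,1]$. We construct in Appendix~\ref{app:est} a warp factor obeying Eq.~(\ref{alpha}) for which Eq.~(\ref{slope}) holds with this $b$, for $1/L\le q\le k$. So, apart from the endpoint $b=1/2$, the range just found is the only constraint on the large logarithms.

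\section{Coupling Flows in AdS Models}
\label{sec:ads}

\subsection{The Finite Terms}

We now return to AdS and allow the bulk mass to be comparable to or larger than $k$. We take $T\to0$, as appropriate for $q\gg T$, and define
\be
\nu=\sqrt{4+m^2/k^2},\qquad m_\nu^2=2(\nu-1)k\left[(\nu-2)k+r\right],\qquad B={1\over g_5^2k}-{\nu\over48\pi^2}.
\ee
The calculation of Appendix~\ref{app:ads} gives
\be
\label{ads}
\boxed{\;{1\over g^2(q)}=B\left[\ln{2k\over q}-\gamma\right]+\lambda_k(k)-{1\over48\pi^2}\left[C(\nu)+\left\langle\ln{s+m_\nu^2\over2(\nu-1)k^2}\right\rangle\right]\;}
\ee
where, in terms of the digamma function $\psi$,
\be
\label{C}
C(\nu)=\ln{\Gamma(\nu)\over\sqrt{2\pi}}-\nu\psi(\nu+1)-{\nu^2(\nu^2-1)\over2}\psi'(\nu+1)+{\nu^3\over2}-{\nu^2\over4}+{7\nu\over12}+{3\over4}.
\ee
The omitted terms vanish as $q/k\to0$, uniformly for bounded $\nu$ and $r/k$. For a Dirichlet condition on the Planck brane, the term in angular brackets is absent.

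What the appendix derives is the dependence of Eq.~(\ref{ads}) on $\nu$ and $r$, which determines all differential running. The remaining terms are the same for all species and amount to a definition of $g_5$ and $\lambda_k$. We have fixed them by the standard decoupling condition. A field with $m\gg k$ should contribute only its flat space $\overline{MS}$ terms, which are $-m/48\pi^2$ in $1/g_5^2$ and $\mp\ln(m/\mu)/96\pi^2$ on a Neumann or Dirichlet brane~\cite{GR2}.

That this condition can be met is a check on the calculation. The separate terms in Eq.~(\ref{C}) grow as $\nu^3$, $\nu^2$, $\nu\ln\nu$ and $\nu$, but all of these cancel:
\be
C(\nu)=-{1\over2}\ln\nu+{4\over15\nu}+\cdots .
\ee
The part of Eq.~(\ref{ads}) that is linear in $\nu$ therefore has exactly the form of the tree-level correlator, including the constant $\ln2-\gamma$. The remaining $\ln\nu$ is the expected brane term.

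\subsection{Matching at the TeV Brane}

In the same scheme, the zero mode result of~\cite{GR2,CCT} for $q\ll T\ll k$ can be written as
\be
{1\over g^2(q)}=B\ln{k\over T}+\lambda_k(k)+\lambda_T(T)-{1\over48\pi^2}\left[\ln{\nu+2\over\nu}+\left\langle\ln{s+m_\nu^2\over2(\nu-1)k^2}\right\rangle\right].
\ee
Comparing with Eq.~(\ref{ads}) gives the matching condition that was left undetermined in~\cite{GR2}. One freezes the logarithm multiplying $B$ at $q=2e^{-\gamma}T$, and adds to $1/g^2$ the threshold correction
\be
\label{match}
\lambda_T(T)+{1\over48\pi^2}\left[C(\nu)-\ln{\nu+2\over\nu}\right].
\ee
This is independent of the Planck brane parameters $r$ and $\lambda_k$, as an IR threshold should be. For a massless scalar the bracket equals $2\gamma-\pi^2+113/12-\frac12\ln8\pi\simeq-0.91$.

\subsection{CFT Interpretation}

In the dual description~\cite{APR}, the gauge field couples to a CFT current and to an elementary scalar. As explained in~\cite{CCT}, the bulk loop both corrects the current two-point function and supplies the loop of the elementary field. In Eq.~(\ref{split}) these are the paths that avoid the Planck brane and the paths that touch it. The first class produces the shift $-\nu/48\pi^2$ in $B$, already known from the zero mode, and the function $C(\nu)$. The second produces the 4D loop with mass $m_\nu$.

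The fractional slopes of Section~\ref{sec:general} have a similar meaning. For a power law warp factor with $\alpha<1/3$, the brane value of the scalar has inverse propagator proportional to $(p^2)^b$. It behaves as a generalized free field of dimension $2-b$, and contributes a fraction $b$ of the usual beta function.

\section{Conclusion}

We have bounded the one-loop differential running on the Planck brane in an arbitrary warped background. When the NEC holds, the bound turns the leading logarithmic prediction of~\cite{GR2} into the complete 4D one-loop formula with an explicit error. For weaker warping and breaking on the Planck brane, it determines which running laws are possible. In AdS we have also computed the finite terms of the correlator and the threshold correction at the TeV brane.

These results concern scalar loops in a fixed background. As usual, tree-level operators that violate the unified symmetry must be added separately. The positivity in Eq.~(\ref{split}) is special to scalars, because the magnetic moment couplings of fermions and gauge bosons contribute with the opposite sign. We have not obtained corresponding bounds for those fields.

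\appendix

\section{Bounding the Vacuum Polarization}
\label{app:bound}

The lower bound in Eq.~(\ref{bound}) is the statement ${\cal S}\ge0$. For the upper bound, let $H=H_2+\tau W$ with $0<\tau\le1$, and let ${\cal S}(\tau)$ be ${\cal S}$ with $H_1$ replaced by $H$. Then $d{\cal S}/d\tau=\int dy\,W(y)\dot{\cal S}_y$, where $\dot{\cal S}_y$ is the response to a unit point potential at $y$. Since ${\cal S}$ involves only differences of $f$, we may evaluate $\dot{\cal S}_y$ with $f$ replaced by $h=f-f(y)$.

Let $v=G_s(\cdot,y)$. As $(H+s)v=\delta_y$ and $h(y)=0$, an integration by parts gives
\be
\label{ims}
\big(hv,(H+s)hv\big)=\int dz\,f'^2v^2 ,\qquad\mbox{and so}\qquad s\|hv\|^2\le\int dz\,f'^2v^2 .
\ee
This is a form of the IMS localization formula~\cite{CFKS}. Because $\int_0^\infty ds\,\|v\|^2=G_0(y,y)$ is finite for $\tau>0$, the integral $\int ds\,s\|hv\|^2$ converges. The momentum integrals below then converge absolutely, and we may use Eq.~(\ref{Pi}) in place of Eq.~(\ref{Pit}). Varying it, setting $s=p^2$, and subtracting the first term of Eq.~(\ref{split}), we get
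\be
q^2\dot{\cal S}_y=48\pi^2\!\int\!{d^4p\over(2\pi)^4}\left[2\|hv\|^2-8(p\cdot\epsilon)^2\big(hv,G_{(p+q)^2}hv\big)\right]-q^2\!\int\! ds\,w\,\|hv\|^2 .
\ee
The angular integrals turn this into $\int ds\,\big(hv,\sigma(s,H)hv\big)$, with
\be
\sigma(s,\lambda)=6s(1-sI)-q^2w(s),\qquad
I={8\over3\pi}\int_0^\pi{\sin^4\varphi\,d\varphi\over Z+2pq\cos\varphi},\qquad Z=s+q^2+\lambda .
\ee

We claim that for all $s,\lambda\ge0$
\be
\label{key}
\sigma(s,\lambda)\le\tfrac32\,w(s)\,(s+\lambda).
\ee
Given this, Eq.~(\ref{ims}) implies $q^2\dot{\cal S}_y\le\frac32\int ds\,w\int dz\,f'^2v^2$. Since
\be
\int_0^1d\tau\int dy\,W(y)\,v(z)^2=[G_{2,s}-G_{1,s}](z,z),
\ee
the upper bound in Eq.~(\ref{bound}) follows.

To prove Eq.~(\ref{key}), set $q=1$. First let $s\ge1/4$, so that $w=1$. Write $Z=p(c+1/c)$ with $0<c\le1$, and put $\xi=pc$. The condition $\lambda\ge0$ means $c\le\min(p,1/p)$, and so $c^2\le\xi\le1$. Using $(1+c^2+2c\cos\varphi)^{-1}=\sum_n(-c)^n\sin[(n+1)\varphi]/\sin\varphi$, one finds $sI=\xi(1-c^2/3)$. Substituting $s=\xi^2/c^2$ and $Z=\xi(1+c^{-2})$ then gives
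\be
\tfrac32(s+\lambda)-\sigma={(1-2\xi)^2\over2c^2}\left[3\xi-c^2(1+\xi)\right]\ge0 .
\ee

Now let $s<1/4$ and put $n=s+\lambda\ge s$. Jensen's inequality gives $I\ge1/(1+n)$. Also $w\ge6s(1-4s/3)$, since the difference equals $\frac12j^2(1-j)^2$ with $j=\sqrt{1-4s}$. Therefore
\be
{w\,(1+\frac32n)\over6s}-(1-sI)\ge\left(1-{4s\over3}\right)\left(1+{3n\over2}\right)-1+s(1-n)=n\left({3\over2}-3s\right)-{s\over3}\ge0 ,
\ee
which is again Eq.~(\ref{key}).

\section{Estimates in Warped Backgrounds}
\label{app:est}

\subsection{Profiles and Propagators}

The function $\varrho=-f'/f$ obeys $\varrho'=\varrho^2+\kappa\varrho-q^2$ with $\varrho(L)=0$. Integrating from $L$ toward smaller $z$, we see that for $\kappa\ge0$ it cannot leave the interval $[0,q]$. Given Eq.~(\ref{alpha}), it also cannot cross $\bar\varrho=qX^{\alpha/2}$, where $X=2q\zeta/\alpha$, because
$\bar\varrho^2+\kappa\bar\varrho-\bar\varrho'\ge q^2(X^\alpha+X^{\alpha/2-1})\ge q^2$. Hence
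\be
\label{fb}
e^{-qz}\le f\le1,\qquad 1-f^2\le\min(1,2qz),\qquad f'^2\le q^2\min(1,X^\alpha).
\ee

Let $\Phi_s$ solve $(a^3\Phi_s')'=(s+m^2a^2)a^3\Phi_s$ with $\Phi_s(0)=1$ and $\Phi_s'(L)=0$. It is positive and decreasing. Put $u=a^{3/2}\Phi_s$, $\Lambda=-\Phi_s'(0)$ and $\Omega=\Lambda+r$. If $G^D$ is the propagator with a Dirichlet condition at $z=0$, then
\be
\label{rank}
G_s(z,z')=G^D_s(z,z')+{u(z)u(z')\over\Omega},\qquad \partial_s\Omega=\|u\|^2,\qquad \Omega\ge s\|u\|^2 .
\ee
The last relation holds because $\Omega$ is the quadratic form of $H+s$ evaluated on $u$.

We denote by a bar the average over $z$ with weight $u^2$. Since $u\propto G_s(\cdot,0)$, Eq.~(\ref{ims}) with $h=z$ gives $\overline{z^2}\le1/s$. If Eq.~(\ref{kap}) holds, then $\zeta^3u^2$ is non-increasing. The average of any increasing function is then at most its average with weight $\zeta^{-3}$ on $(1/k,\infty)$, and so $\bar z\le1/k$.

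We also need the elementary integral
\be
\label{int}
\int_0^\infty{ds\over s}\,w(s)\min\left[1,(s_*/s)^{\alpha/2}\right]={8\over3}+\ln{s_*\over q^2}+{2\over\alpha},\qquad s_*\ge q^2/4 .
\ee
Write $l=\ln(k/q)\ge0$. Under Eq.~(\ref{kap}) we have $\bar z\le\min(1/k,s^{-1/2})$, so Eqs.~(\ref{rank}) and (\ref{int}) give
\be
\label{R}
\int ds\,w\int dz\,2qz\,{u^2\over\Omega}\le R\equiv{2q\over k}\left({14\over3}+2l\right).
\ee

\subsection{Brane Masses}

If the two fields differ only in $r$, Eq.~(\ref{rank}) gives $\rho=\int ds\,w\,u^2(1/\Omega_2-1/\Omega_1)$ and $\Delta_0=\langle\ln(\Omega_1/\Omega_2)\rangle$. From Eqs.~(\ref{bound}), (\ref{fb}) and (\ref{int}), together with $\overline{z^2}\le1/s$,
\be
\Delta_0-\Delta\le\int{ds\over s}\,w\min\left(1,{2q\over\sqrt s}\right)=d_1 .
\ee
Similarly, using $\zeta^\alpha\le k^{-\alpha}+z^\alpha$,
\be
\Delta-\Delta_0\le{3\over2}\left[\left({2q\over\alpha k}\right)^\alpha\Delta_0+d_\alpha\right].
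\ee

For $m=0$, $\Lambda(s)$ is the characteristic function of a Krein string (see~\cite{KM}). Two-sided estimates of such functions are classical, and we derive the one we need. On one hand, $\Lambda=s\int a^3\Phi_s$, and $\Phi_s\ge e^{-\sqrt sz}$ by the argument used for $f$. On the other, $\Lambda$ is the minimum of $\int a^3(\Phi'^2+s\Phi^2)$ subject to $\Phi(0)=1$, and we may try $\Phi=e^{-\sqrt sz/2}$. Thus
\be
sV(\sqrt s)\le\Lambda(s)\le\tfrac54\,sV(\sqrt s).
\ee
For $s\le q^2/4$, the monotonicity of $V$ and of $pV(p)$ gives $s/q^2\le\Lambda(s)/[q^2V(q)]\le1$. Hence $\Delta_V\le\Delta_0\le\Delta_V+8/3$, which establishes Eq.~(\ref{class}).

For the converse, let $\beta=1-3\alpha>0$ and $y=(k\zeta)^\beta$. Define
\be
n(y)=\exp\left[2\int_{1/\zeta}^k{dp\over p}\,(1-b(p))\right]\quad(y\ge1),\qquad n(y)=y\quad(y\le1).
\ee
Both $n$ and $y/n$ are non-decreasing, so the least concave majorant of $n$ lies between $n$ and $2n$~\cite{BS}. Averaging it smoothly over rescalings of $y$ by factors in $[1,2]$ gives a smooth concave $\tilde n$ with $n\le\tilde n\le4n$. Now set
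\be
a^3=(k\zeta)^{-3\alpha}\,{\tilde n'(y)+e^{-y}\over\tilde n'(1)+e^{-1}} .
\ee
The last factor is non-increasing, so Eq.~(\ref{alpha}) holds. For $1/L\le q\le k$, $V(q)$ is within a constant factor of $\int_0^{1/q}a^3dz$, because $a$ is non-increasing. By direct integration, the latter is within an $\alpha$-dependent factor of $n((k/q)^\beta)/k$. This gives Eq.~(\ref{slope}) with the prescribed $b$.

\subsection{Bulk Masses}

Assume Eq.~(\ref{kap}), so that $a\zeta$ is non-increasing, and let $\eta=m^2/4k^2\le1/4$. By Eq.~(\ref{rank}),
\be
\label{D0}
\Delta_0=\Delta_0^D+\langle\ln(\Omega_1/\Omega_2)\rangle ,
\ee
where $\Delta_0^D$ is Eq.~(\ref{zero}) with both fields Dirichlet at $z=0$. We bound the two terms, and then $\Delta-\Delta_0$.

For the massless field, $G^D_s(z,z)=1/(\varrho_-+\varrho_+)$. Here $\varrho_+=-\Phi_s'/\Phi_s\ge0$, and $\varrho_-$ is the logarithmic derivative of the solution that vanishes at $z=0$. The latter starts at $+\infty$ and obeys $\varrho_-'=s-\varrho_-^2+3\kappa\varrho_-$, so it stays above both $\sqrt s$ and $4/\zeta$. Using $G_2^D-G_1^D\le G_2^D\,m^2a^2\,G_2^D$ and integrating by parts in $s$, we get
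\be
\label{DD}
0\le\Delta_0^D\le\int dz\,m^2a^2\langle G^D_{2,s}(z,z)\rangle\le\int_{1/k}^\infty d\zeta\,{4\eta\over\zeta^2}\min\left({\zeta\over4},{3\pi\over2q}\right)\le\eta\,(l+4).
\ee

Next let $U=s+m^2a^2$. Integrating the equation of motion gives $\Lambda=\int Ua^3\Phi_s$ and
\be
-{\Phi_s'\over\Phi_s}\le{1\over a^3}\int_z^Ldz'\,Ua^3\le{s\zeta\over2}+{\eta\over\zeta}.
\ee
Hence $1-\Phi_s\le\min(1,s\zeta^2/4)+\eta\ln k\zeta\le\sqrt s\,\zeta/2+\eta\ln k\zeta$. As $\zeta^3Ua^3$ is non-increasing, the averages of $\zeta$ and of $\ln k\zeta$ with weight $Ua^3$ are at most $2/k$ and $1/2$. For $s\le q^2/4$ this gives
\be
1-{q\over2k}-{\eta\over2}\le{\Lambda(s)\over sV_3+m^2V_5}\le1 .
\ee
We apply this to both fields. Since $-\ln(1-y)\le2y$ for $0\le y\le5/8$, Eqs.~(\ref{D0}) and (\ref{DD}) yield
\be
\label{step1}
|\Delta_0-\Delta_{4D}|\le\eta\,(l+5)+q/k .
\ee
For $m_*\le k$ we have $\Delta_{4D}\le2l+3$, and so $\Delta_0\le\frac94l+\frac{21}4$.

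Finally, Eqs.~(\ref{bound}) and (\ref{fb}) give $|\Delta-\Delta_0|\le\frac32\int dz\,\rho\,\min(1,2q\zeta)$. We use $\min(1,2q\zeta)\le2q/k+\min(1,2qz)$. In the second term we bound $G_2-G_1$ by $G_2^D-G_1^D+u_2^2/\Omega_2$. With Eq.~(\ref{R}),
\be
\label{step2}
|\Delta-\Delta_0|\le{3\over2}\left[{2q\over k}\Delta_0+\Delta_0^D+R\right].
\ee
The sum of Eqs.~(\ref{step1}) and (\ref{step2}) is at most $(q/k)(12.75\,l+30.75)+2.75\,\eta\,(l+4)$, which implies Eq.~(\ref{nec}).

\section{The Loop Integral in AdS}
\label{app:ads}

For $T=0$ we have $H=-\partial_\zeta^2+(\nu^2-\frac14)/\zeta^2$ and $f=F(q\zeta)/F(q/k)$, where $F(y)=yK_1(y)$. The determinant in Eq.~(\ref{zero}) is the ratio of the functions $K_\nu(\sqrt s/k)\,\Omega(s)$ for the two fields, or of $K_\nu(\sqrt s/k)$ for Dirichlet conditions. For $s\ll k^2$,
\be
\Omega=r+(\nu-2)k+\sqrt s\,{K_{\nu-1}(\sqrt s/k)\over K_\nu(\sqrt s/k)}\simeq{s+m_\nu^2\over2(\nu-1)k}.
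\ee
Up to terms that vanish with $q/k$, $\Delta_0$ is therefore the difference between the values for fields 1 and 2 of
\be
\label{D0ads}
\nu\left[\ln{2k\over q}+{4\over3}\right]+\ln\Gamma(\nu)+\langle\ln(\Omega/k)\rangle .
\ee
It remains to find the limit of $\Delta-\Delta_0={\cal S}-\int(1-f^2)\rho$ as $q/k\to0$.

\subsection{Removing the Planck Brane}

Take Dirichlet conditions first. Then $d\mu_t$ is the measure on the whole half line $\zeta>0$, restricted to paths with $\zeta>1/k$. It increases to the unrestricted measure as $k\to\infty$ at fixed $\nu_i$. Replacing $f$ by $F(q\zeta)$ changes $\Delta-\Delta_0$ by terms of order $[1-F(q/k)](1+\Delta_0)$, which tend to zero. By monotone convergence, ${\cal S}$ and $\int(1-F^2)\rho$ tend to their values in AdS without branes. Both limits are finite, by Eq.~(\ref{bound}) and because $\rho$ is then ${\cal O}(1/\zeta)$ at small $\zeta$ and ${\cal O}(1/\zeta^2)$ at large $\zeta$. The remainders are positive and grow with the interval $[\nu_2,\nu_1]$, so the convergence is uniform for bounded $\nu_i$.

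Now let the two fields have the same finite $r$. We must add the paths that touch the brane. Their contribution to $\int(1-f^2)\rho$ is at most $R$, by Eq.~(\ref{R}). For their contribution to ${\cal S}$, put $h=1-f$ and $M^2=(\nu_1^2-\nu_2^2)k^2$. We use $(f_0-f_x)^2\le2h_0^2+2h_x^2$ and $1-e^{-\int W}\le1-e^{-tM^2}$. Eq.~(\ref{fb}) with $\bar z\le1/k$ gives $\overline{h^2}\le4q/k$ and $\overline{f'^2}\le4q^3/k$, and Eq.~(\ref{ims}) gives $s\overline{h^2}\le\overline{f'^2}$. Hence, by Eq.~(\ref{rank}),
\be
{\cal S}_{\rm touch}\le{12\over q^2}\int{ds\over s}\min(s,M^2)\,\overline{h^2}\le{48q\over k}\left[2+\ln\max\left(1,{M^2\over q^2}\right)\right]\to0 .
\ee
Lastly, a change of $r$ at fixed $\nu$ contributes at most $\frac32(2q\Delta_0/k+R)\to0$, as in Eq.~(\ref{step2}). The limit of $\Delta-\Delta_0$ is thus the same for all of these boundary conditions.

\subsection{The Traces}

Set $q=1$. On the half line, $e^{-tH}$ has kernel $(\sqrt{\zeta\zeta'}/2t)\,e^{-(\zeta^2+\zeta'^2)/4t}I_\nu(\zeta\zeta'/2t)$. The profile is a superposition of Gaussians, $F(\zeta)=\int_0^\infty d\omega\,e^{-\omega-\zeta^2/4\omega}$. We use the standard integrals~\cite{GRy}
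\begin{align}
\int_0^\infty dx\,x\,e^{-Ax^2}I_\nu(c_1x)I_\nu(c_2x)&={e^{(c_1^2+c_2^2)/4A}\over2A}\,I_\nu\!\left({c_1c_2\over2A}\right),\\
\int_0^\infty dx\,e^{-x\cosh\theta}I_\nu(x)&={e^{-\nu\theta}\over\sinh\theta}.
\end{align}
Applied in turn, they give
\be
\Tr e^{-\zeta^2/4\omega}e^{-xtH}e^{-\zeta^2/4\omega'}e^{-\bar xtH}={e^{-\nu\theta}\over2\sinh\theta},\qquad
Y\equiv4\sinh^2{\theta\over2}={t(\omega+\omega'+tx\bar x)\over\omega\omega'} .
\ee
This is a character of the $SL(2,R)$ symmetry of conformal quantum mechanics~\cite{DFF}. Let $Y_0=t(\omega+\omega')/(\omega\omega')$ and
\be
\chi(Y)={e^{-\nu_2\theta}-e^{-\nu_1\theta}\over2\sinh\theta}-{\nu_1-\nu_2\over2}.
\ee
The constant in $\chi$ subtracts the trace with $f=1$. From Eq.~(\ref{Pit}),
\be
\Delta-\Delta_0\to6\int{dt\over t^2}\int dx\,d\omega\,d\omega'\,e^{-\omega-\omega'}\left[\chi(Y_0)-e^{-tx\bar x}\chi(Y)\right].
\ee
The bracket equals $(1-e^{-tx\bar x})\chi(Y_0)+e^{-tx\bar x}[\chi(Y_0)-\chi(Y)]$. Since $\chi$ decreases from $\chi(0)=0$, each term has a fixed sign, and their integrals are the two finite limits found above. We may therefore integrate in any order.

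Put $\omega=Qy$, $\omega'=Q\bar y$, $\vartheta=tx\bar x/Q$ and $P=x\bar xy\bar y$, where $\bar y=1-y$. Then $Y_0=\vartheta/P$ and $Y=\vartheta(1+\vartheta)/P$, and the $Q$ integral leaves
\be
6\int_0^1dx\,dy\;x\bar x\int_0^\infty{d\vartheta\over\vartheta^2}\left[\chi\!\left({\vartheta\over P}\right)-{1\over1+\vartheta}\,\chi\!\left({\vartheta(1+\vartheta)\over P}\right)\right].
\ee
In the second term we take $\vartheta(1+\vartheta)$ as the integration variable. There is no surface term, because $\chi(0)=0$. The result is $\int_0^\infty dY\chi(Y)J(Y)$, with
\be
J={3\over Y^2}\int_0^1{dx\,dy\over y\bar y}\left[1-{1\over\sqrt{1+4PY}}\right]
=3\sum_{n\ge1}{(-1)^{n-1}(n-1)!^2\,Y^{n-2}\over(2n+1)(2n-1)!}
={6\,[\theta\coth(\theta/2)-2]\over Y^2}.
\ee
The series converges for $Y<4$. It is summed by integrating $X$ times the identity $\sum_{n\ge1}(-1)^{n-1}(n-1)!^2X^{2n-1}/(2n-1)!=\theta/\cosh(\theta/2)$ over $X=\sqrt Y$, and the result extends to all $Y>0$ by analyticity. Since $dY=2\sinh\theta\,d\theta$, we conclude that $\Delta-\Delta_0\to E(\nu_1)-E(\nu_2)$, where
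\be
\label{E}
E(\nu)=-\int_0^\infty d\theta\left(e^{-\nu\theta}-1+\nu\sinh\theta\right)J .
\ee

To evaluate this, we expand $J=\sum_{n\ge2}\left[\frac12\theta\,n^2(n^2-1)-2n(n^2-1)\right]e^{-n\theta}$ and insert a factor $\theta^\delta$. For large $\delta$,
\be
\int_0^\infty d\theta\,\theta^\delta e^{-\nu\theta}J=\Gamma(1+\delta)\sum_{n\ge2}\left[{(1+\delta)\,n^2(n^2-1)\over2(n+\nu)^{2+\delta}}-{2n(n^2-1)\over(n+\nu)^{1+\delta}}\right].
\ee
Expanding the numerators in powers of $n+\nu$ turns the sum into Hurwitz zeta functions. Continued to $\delta\to0$, it equals $-\nu/\delta+{\cal Z}(\nu)$, with
\be
{\cal Z}(\nu)=\nu[\psi(\nu+1)+\gamma]+{\nu^2(\nu^2-1)\over2}\psi'(\nu+1)-{\nu^3\over2}+{\nu^2\over4}-{7\nu\over12}-{3\over4}.
\ee
In particular ${\cal Z}(0)=-3/4$, ${\cal Z}(1)=-7/12$, and ${\cal Z}(\nu)\to25/12$ as $\nu\to-1$. The poles cancel in Eq.~(\ref{E}), leaving
\be
E(\nu)=-{\cal Z}(\nu)-{3\over4}-{4\nu\over3}.
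\ee
As a check, for $\nu=1$ Eq.~(\ref{E}) reduces to $-3\int_0^\infty dx\,(x\coth x-1)/\sinh^2x=-3/2$, in agreement with this formula. Adding $E(\nu)$ to Eq.~(\ref{D0ads}) gives $\nu[\ln(2k/q)-\gamma]+C(\nu)+\langle\ln(\Omega/k)\rangle$, up to a constant independent of $\nu$ and $r$. This is Eq.~(\ref{ads}).

\end{document}
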